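\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conjecture}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\K}{\mathbb{K}}
\newcommand{\ann}{\operatorname{Ann}}

\begin{document}

\title[Inverse systems for algebras presented by quadrics]{Inverse systems for Artinian Gorenstein algebras presented by quadrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gondim and Zappal\`a attached an Artinian Gorenstein algebra to each pure simplicial complex and found, among these algebras, some that are presented by quadrics and have totally non-unimodal Hilbert vector. We give a short proof by reading the quadrics as differential equations and solving them. One differentiation formula yields the generators of the ideal, the criterion for being presented by quadrics (as corrected by D'Al\`i and Venturello), and the counterexamples to the Migliore--Nagel conjectures in every socle degree $d\geq4$.
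\end{abstract}

\maketitle

\section{Introduction}

Simplicial complexes are a good source of graded algebras with prescribed numerical behaviour. In \cite{GZ}, Gondim and Zappal\`a take a pure complex $\Delta$ of dimension $d-2$ and study the Artinian Gorenstein algebra $A_\Delta$ with Macaulay dual generator
\[
f_\Delta=\sum_{F\text{ facet}}x_F\prod_{v\in F}u_v .
\]
Like Stanley's non-unimodal Gorenstein algebra \cite{St}, it is a Nagata idealization. Unlike Stanley's, it is often presented by quadrics, so it can be used to test two conjectures of Migliore and Nagel \cite{MN1,MN2}. In both, $A$ is an Artinian Gorenstein algebra presented by quadrics over a field of characteristic zero.

\begin{conjecture}[Injectivity]\label{conj:inj}
If the socle degree of $A$ is at least three, then multiplication by some linear form embeds $A_1$ in $A_2$.
\end{conjecture}

\begin{conjecture}[WLP]\label{conj:wlp}
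The algebra $A$ has the weak Lefschetz property.
\end{conjecture}

The main conclusion of \cite{GZ} is that both fail in every socle degree $d\geq 4$. The algebras of Tur\'an complexes are presented by quadrics, and when the parts of the complex are large and of about the same size one has
\[
\dim A_1>\dim A_2>\dots>\dim A_{\lfloor d/2\rfloor}
\]
\cite[Theorem 3.7 and Corollary 3.8]{GZ}. The proof there determines the ideal in each bidegree by means of exact sequences and Gorenstein duality \cite[Theorem 3.2]{GZ}, and then rewrites each type of generator in terms of quadrics \cite[Theorem 3.5]{GZ}.

The second step needs a correction. It asserts that $A_\Delta$ is presented by quadrics exactly when $\Delta$ is flag and facet connected, and these conditions are not sufficient (see Remark \ref{rmk:false}). The right condition, flag together with Serre's $(S_2)$, is due to D'Al\`i and Venturello \cite{DV}. They realize $A_\Delta$ as an Artinian reduction of the idealization of the canonical module of a Bier ball, and control the syzygies of this module by Alexander duality and a theorem of Terai and Yanagawa. Their method also decides Koszulness, which we do not consider.

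For Tur\'an algebras alone there is another route. Mastroeni, Schenck and Stillman reduce quadraticity of an idealization to linear presentation of a canonical module \cite[Lemma 3.3]{MSS}, and the latter can be checked on tensor factors, as McCullough and Seceleanu do in the proof of \cite[Theorem 5.1]{MS}. Further counterexamples to Conjecture \ref{conj:wlp} appear in \cite{GZ2,MS,HN}.

Our strategy is to do no computation in the ideal. The algebra $A_\Delta$ is presented by quadrics if and only if every polynomial satisfying the same second order equations as $f_\Delta$ is a linear combination of derivatives of $f_\Delta$. We group the coefficients of a polynomial into functions $c_\sigma$, one for each face $\sigma$, defined on the graph of the facets containing $\sigma$. The equations say that each $c_\sigma$ is \emph{locally constant}, while for a derivative of $f_\Delta$ each $c_\sigma$ is \emph{constant}. Both directions of the criterion follow at once. No generator has to be rewritten or shown to be minimal, and no canonical module, idealization or syzygy is used.

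Testing an ideal on its inverse system is a classical idea of Macaulay, and the connectivity condition that we meet is the one defining hereditary complexes in the theory of splines \cite{BR}. The construction, the generators and the theorems below belong to \cite{GZ} and \cite{DV}. What we add is the proof, together with an explicit lower bound for the parts of the Tur\'an complex, which need not have similar sizes.

Section 2 contains the definitions and the linear algebra of inverse systems. In Section 3 we describe $A_\Delta$ (Theorem \ref{thm:ideal}), decide when it is presented by quadrics (Theorem \ref{thm:quadrics}), and obtain the counterexamples (Theorem \ref{thm:turan} and Corollary \ref{cor:main}).

\section{Complexes, the Lefschetz property and inverse systems}

\subsection{Combinatorics}

A \emph{simplicial complex} $\Delta$ on a finite set $V$ is a family of subsets of $V$, called \emph{faces}, which contains all singletons and is closed under taking subsets. Its maximal faces are its \emph{facets}, and it is \emph{pure of dimension $d-2$} if they all have $d-1$ elements. We write $e_k$ for the number of faces with $k$ elements, so $e_0=1$.

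\begin{defin}
A \emph{clique} of $\Delta$ is a subset of $V$ all of whose two-element subsets are faces. The complex is \emph{flag} if every clique is a face.
\end{defin}

\subsection{The Lefschetz property}

Throughout, $\K$ is a field of characteristic zero. Let $A=Q/I$ be a standard graded Artinian algebra, where $Q$ is a polynomial ring over $\K$ and $I_1=0$. The numbers $h_k=\dim A_k$ form its \emph{Hilbert vector}.

\begin{defin}
The algebra $A$ is \emph{presented by quadrics} if $I=(I_2)$. It has the \emph{weak Lefschetz property} (WLP) if, for some $L\in A_1$, every multiplication map $L\colon A_k\to A_{k+1}$ is injective or surjective.
\end{defin}

\subsection{Macaulay duality}

Let $Q=\K[X_1,\dots,X_n]$ act on $R=\K[x_1,\dots,x_n]$ by $X_i=\partial/\partial x_i$. By Macaulay's theorem, $Q/\ann(f)$ is an Artinian Gorenstein algebra of socle degree $d$ for each nonzero $f\in R_d$ (see \cite{MW}). This is the only outside result that we use.

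The \emph{inverse system} $J^{-1}$ of a homogeneous ideal $J\subseteq Q$ is the graded space of the polynomials killed by $J$, or equivalently by a set of generators of $J$. With respect to the perfect pairings $Q_k\times R_k\to\K$ we have
\begin{equation}\label{eq:dual}
(J^{-1})_k=(J_k)^\perp,\qquad \ann(f)^{-1}=Qf .
\end{equation}
Indeed, if $g\in(J_k)^\perp$ and $P\in J_i$ with $i\le k$, then $Q_{k-i}$ kills the form $P(g)\in R_{k-i}$, so $P(g)=0$. This gives the first equality. For the same reason $P\in Q_k$ kills $f$ if and only if it kills $Q_{d-k}f$, which gives the second. In particular, $(J^{-1})_k$ determines $J_k$ and has the same dimension as $(Q/J)_k$.

\section{The main results}

Let $\Delta$ be a pure complex of dimension $d-2\geq0$ on $V$. The letters $F,G$ always denote facets. The ring $R$ now has a variable $x_F$ for each facet and a variable $u_v$ for each vertex, and $X_F,U_v\in Q$ are the corresponding derivatives. For $\sigma\subseteq V$ put $u_\sigma=\prod_{v\in\sigma}u_v$ and $U_\sigma=\prod_{v\in\sigma}U_v$.

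\begin{defin}[\cite{GZ}]
Let $f=\sum_F x_Fu_F$ and $I=\ann(f)$. The \emph{algebra of $\Delta$} is $A_\Delta=Q/I$.
\end{defin}

Consider the quadratic monomials
\begin{equation}\label{eq:mon}
X_FX_G\ \ (\text{all }F,G),\quad U_v^2,\quad U_vU_w\ \ (\{v,w\}\notin\Delta),\quad X_FU_v\ \ (v\notin F)
\end{equation}
and the binomials
\[
B_{FG}=X_FU_{F\setminus G}-X_GU_{G\setminus F}.
\]
A monomial operator kills a polynomial if and only if it kills each term. The monomials of $R$ killed by all of \eqref{eq:mon} are the $u_\tau$, with $\tau$ a clique, and the $x_Fu_{F\setminus\sigma}$, with $\sigma\subseteq F$. So the polynomials killed by \eqref{eq:mon} are exactly
\begin{equation}\label{eq:g}
g=\sum_{\tau\text{ clique}}b_\tau u_\tau+\sum_{\sigma\in\Delta}\ \sum_{F\supseteq\sigma}c_\sigma(F)\,x_Fu_{F\setminus\sigma},
\end{equation}
with arbitrary coefficients $b_\tau,c_\sigma(F)\in\K$. We regard $c_\sigma$ as a function on the facets containing $\sigma$. For $\sigma\subseteq F$, the monomial $u_{F\setminus G}$ divides $u_{F\setminus\sigma}$ if and only if $\sigma\subseteq G$. Therefore
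\[
B_{FG}(g)=\sum_{\sigma\subseteq F\cap G}\bigl(c_\sigma(F)-c_\sigma(G)\bigr)\,u_{(F\cap G)\setminus\sigma}.
\]
The monomials on the right are distinct, so
\begin{equation}\label{eq:key}
B_{FG}(g)=0\iff c_\sigma(F)=c_\sigma(G)\ \text{ for all }\sigma\subseteq F\cap G.
\end{equation}

\begin{thm}\label{thm:ideal}
Let $\Delta$ be a pure complex of dimension $d-2$.
\begin{enumerate}
\item The space $I^{-1}$ consists of the polynomials \eqref{eq:g} in which $b_\tau=0$ for $\tau\notin\Delta$ and every $c_\sigma$ is constant.
\item Choose a facet $F_\sigma\supseteq\sigma$ for each $\sigma\in\Delta$. The monomials $U_\sigma$ and $X_{F_\sigma}U_{F_\sigma\setminus\sigma}$ form a basis of $A_\Delta$. In particular $h_k=e_k+e_{d-k}$ and $I_1=0$.
\item The ideal $I$ is generated by the monomials \eqref{eq:mon}, the $U_\tau$ with $\tau$ a minimal non-face, and the $B_{FG}$.
\end{enumerate}
\end{thm}

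\begin{proof}
A monomial of $Q$ that does not kill $f$ divides some $X_FU_F$. Hence $I^{-1}=Qf$ is spanned by the forms
\[
U_\sigma(f)=\sum_{F\supseteq\sigma}x_Fu_{F\setminus\sigma}
\qquad\text{and}\qquad
X_FU_{F\setminus\sigma}(f)=u_\sigma\quad(F\supseteq\sigma),
\]
two for each face $\sigma$. This is (1). No two of these forms have a monomial in common, so they are a basis of $Qf$, and the isomorphism $A_\Delta\to Qf$, $P\mapsto P(f)$, gives (2). The $U_\tau$ in (3) kill $g$ if and only if $b$ vanishes on all non-faces. By \eqref{eq:key}, the $B_{FG}$ kill $g$ if and only if every $c_\sigma$ is constant. So the ideal in (3) has the same inverse system as $I$, and equals $I$.
\end{proof}

\begin{defin}
Two facets $F,G$ are \emph{adjacent} if $|F\setminus G|=1$. For $\sigma\in\Delta$, let $\Gamma_\sigma$ be the graph whose nodes are the facets containing $\sigma$ and whose edges are the adjacent pairs.
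\end{defin}

\begin{thm}\label{thm:quadrics}
The algebra $A_\Delta$ is presented by quadrics if and only if $\Delta$ is flag and $\Gamma_\sigma$ is connected for every $\sigma\in\Delta$.
\end{thm}

\begin{proof}
Let $J$ be generated by the quadrics \eqref{eq:mon} and the quadrics $B_{FG}$ with $F,G$ adjacent. By \eqref{eq:key} and Theorem \ref{thm:ideal}(1), in the notation \eqref{eq:g},
\begin{align*}
J^{-1}&=\{g:\ \text{each $c_\sigma$ is constant on each component of $\Gamma_\sigma$}\},\\
I^{-1}&=\{g:\ \text{each $c_\sigma$ is constant, and $b_\tau=0$ for $\tau\notin\Delta$}\}.
\end{align*}
Thus $J=I$ if and only if every clique is a face and every $\Gamma_\sigma$ is connected. In degree two the spaces always agree: there $|\tau|=2$, so $\tau$ is a face, and $|\sigma|=d-2$, so $\Gamma_\sigma$ is a complete graph. Hence $J_2=I_2$, that is, $J=(I_2)$.
\end{proof}

The next two remarks compare this statement with the literature and are not used afterwards.

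\begin{rmk}\label{rmk:false}
Facet connectedness, the hypothesis of \cite[Theorem 3.5]{GZ}, means only that $\Gamma_\emptyset$ is connected. To see that this is too weak, let $\Delta$ have the facets
\[
012,\quad 123,\quad 234,\quad 345,\quad 456,\quad 560 .
\]
Consecutive facets in the list are adjacent. A clique avoiding $0$ lies in a set of three consecutive numbers from $1,\dots,6$, and the only edges among the neighbours $1,2,5,6$ of $0$ are $12$ and $56$. So $\Delta$ is flag and facet connected. But $\Gamma_{\{0\}}$ consists of two isolated nodes, so $A_\Delta$ is not presented by quadrics. Explicitly, $x_{012}u_1u_2$ is killed by $I_2$ and not by $X_{012}U_1U_2-X_{560}U_5U_6\in I_3$.
\end{rmk}

\begin{rmk}
For pure $\Delta$, the condition $(S_2)$ used in \cite{DV} says that the link $\{\rho\subseteq V\setminus\sigma:\rho\cup\sigma\in\Delta\}$ is connected for each face $\sigma$ with $|\sigma|\leq d-3$. This holds if all the $\Gamma_\sigma$ are connected, since adjacent facets containing such a $\sigma$ share a vertex of its link. The converse follows by descending induction on $|\sigma|$. For $|\sigma|\geq d-2$ the graph $\Gamma_\sigma$ is complete. Otherwise its nodes are covered by the connected subgraphs $\Gamma_{\sigma\cup\{v\}}$, with $v$ a vertex of the link, and the subgraphs of $v$ and $w$ meet whenever $\{v,w\}$ is an edge of the link.
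\end{rmk}

\begin{defin}[\cite{GZ}]
Let $V$ be the disjoint union of parts $V_1,\dots,V_{d-1}$ of sizes $a_1,\dots,a_{d-1}\geq2$. The \emph{Tur\'an complex} consists of the subsets of $V$ having at most one vertex in each part. Its algebra is the \emph{Tur\'an algebra} $TA(a_1,\dots,a_{d-1})$.
\end{defin}

\begin{thm}\label{thm:turan}
The Artinian Gorenstein algebra $TA(a_1,\dots,a_{d-1})$ is presented by quadrics and has $h_k=s_k+s_{d-k}$, where $s_k$ is the $k$-th elementary symmetric function of $a_1,\dots,a_{d-1}$.
\end{thm}

\begin{proof}
A clique has at most one vertex in each part, so it is a face. If $F,G\supseteq\sigma$, we pass from $F$ to $G$ by exchanging the vertices in which they differ, one part at a time. No vertex of $\sigma$ is removed, so $\Gamma_\sigma$ is connected and Theorem \ref{thm:quadrics} applies. Since $e_k=s_k$, the Hilbert vector is given by Theorem \ref{thm:ideal}(2).
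\end{proof}

\begin{cor}\label{cor:main}
Let $d\geq4$ and $a_i\geq2(d-1)$ for all $i$. Then $A=TA(a_1,\dots,a_{d-1})$ satisfies
\[
h_1>h_2>\dots>h_{\lfloor d/2\rfloor},
\]
and it is a counterexample to Conjectures \ref{conj:inj} and \ref{conj:wlp}.
\end{cor}

\begin{proof}
Let $0\leq j\leq d-2$. A face of size $j$ misses some part, so it lies in at least $2(d-1)$ faces of size $j+1$. A face of size $j+1$ contains at most $d-1$ faces of size $j$. Hence $s_{j+1}\geq2s_j$. For $1\leq k<\lfloor d/2\rfloor$ we have $k+1\leq d-k-1\leq d-2$, so
\[
h_{k+1}=s_{k+1}+s_{d-k-1}\leq2s_{d-k-1}\leq s_{d-k}<h_k .
\]
In particular no linear map $A_1\to A_2$ is injective. The WLP would then give $L\in A_1$ with $LA_1=A_2$. Multiplying by $A_{d-3}$ we would get $LA_{d-2}=A_{d-1}$, which is impossible because $h_{d-2}=h_2<h_1=h_{d-1}$.
\end{proof}

For instance, $TA(6,6,6)$ has Hilbert vector $(1,234,216,234,1)$. That of $TA(5,5,5)$ is $(1,140,150,140,1)$, so for $d=4$ the bound $2(d-1)$ for non-unimodality cannot be lowered.

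\end{document}
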